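\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bw}{\mathbf w}

\title[Word equations solvable by radicals]{A classification of word equations\\ solvable by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hillar, Levine and Rhea conjectured that a word equation $w(X,A)=B$ is solvable by radicals if and only if $w$ is totally decomposable. We prove this conjecture. In fact, for every word that is not totally decomposable, both existence and uniqueness of solutions fail in one fixed uniquely divisible group of $2\times2$ triangular matrices.

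We then classify all systems of $n$ equations in $n$ unknowns that are solvable by radicals, allowing inverses and any number of coefficients. Such a system always has at least one solution in uniquely divisible groups if and only if it always has at most one, if and only if it is built from powers and changes of free basis. We also prove a second conjecture of Hillar, Levine and Rhea, on the zeros of the word polynomial modulo primes, for all words other than palindromes.
\end{abstract}

\maketitle

\section{Introduction}

Call a group $G$ \emph{uniquely divisible} if $g\mapsto g^m$ is a bijection of $G$ for every $m\geq1$. Rational powers make sense in such a group, and they can be used to solve some noncommutative equations. For instance, $XA^2XA^2X=B$ can be rewritten as $(AXA)^3=ABA$, whence
\[ X=A^{-1}(ABA)^{1/3}A^{-1}. \]
The subject of this paper is which equations admit such a formula.

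By a \emph{word} we mean a finite string $w(X,A)$ in the letters $X$ and $A$ that contains at least one $X$. The equation $w(X,A)=B$ is \emph{solvable by radicals} if it has a solution in the free uniquely divisible group on $A$ and $B$. By the universal property of that group, this is the same as having a solution for all $A,B$ in every uniquely divisible group. Hillar, Levine and Rhea \cite{HLR} singled out the following class of words.

\begin{definition}
A word is \emph{totally decomposable} if it can be reached from $X$ by finitely many steps
\[ w\mapsto Aw,\qquad w\mapsto wA,\qquad w\mapsto (wA^k)^mw\quad(m\geq1,\ k\geq0). \]
\end{definition}

Each step can be undone as in the example. So for a totally decomposable word, $w(X,A)=B$ has exactly one solution for all $A,B$ in every uniquely divisible group \cite[Lemma 1.3]{HLR}. The converse is \cite[Conjecture 1.4]{HLR}.

To study it, those authors attach to
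\begin{equation}\label{eq:word}
w=A^{a_0}XA^{a_1}X\cdots A^{a_{n-1}}XA^{a_n}
\end{equation}
its \emph{word polynomial}
\[ P_w(x,y)=\sum_{j=0}^{n-1}x^jy^{s_j},\qquad s_j=a_0+\cdots+a_j. \]
Their main theorem \cite[Theorem 1.1]{HLR} provides a uniquely divisible metabelian group in which existence and uniqueness of solutions both fail, for every word with the following property:
\begin{equation}\tag{$*$}
\text{$P_w(x^2,y^2)$ has a zero in $\mathbb F_p^*\times\mathbb F_p^*$ for all but finitely many primes $p$.}
\end{equation}
Our first theorem replaces $(*)$ by the weakest hypothesis possible.

\begin{theorem}\label{thm:main}
There is a uniquely divisible metabelian group $G\leq GL_2(\C)$ with the following property. For every word $w$ that is not totally decomposable, there are $A,B,B'\in G$ such that $w(X,A)=B$ has no solution in $G$ and $w(X,A)=B'$ has infinitely many.
\end{theorem}

This settles the conjecture.

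\begin{corollary}
For a word $w$, the following are equivalent.
\begin{enumerate}
\item $w$ is totally decomposable.
\item $w(X,A)=B$ is solvable by radicals.
\item $w(X,A)=B$ has at least one solution for all $A,B$ in every uniquely divisible group.
\item $w(X,A)=B$ has at most one solution for all $A,B$ in every uniquely divisible group.
\end{enumerate}
\end{corollary}

The same question can be asked with inverses, several coefficients and several unknowns. Let $H$ be the free group on $A_1,\dots,A_k,X_1,\dots,X_n$, where $k\geq0$ and $n\geq1$. A \emph{system} is a tuple $\bw=(w_1,\dots,w_n)\in H^n$, and its equations are
\begin{equation}\label{eq:system}
w_i(X_1,\dots,X_n,A_1,\dots,A_k)=B_i\qquad(1\leq i\leq n).
\end{equation}
Solvability by radicals is defined as before, using the free uniquely divisible group on the $A_j$ and $B_i$.

\begin{definition}
A system is \emph{tame} if it can be reached from $(X_1,\dots,X_n)$ by finitely many of the following moves.
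\begin{enumerate}
\item[(T1)] Replace $w_1$ by $w_1^m$, where $m\geq2$.
\item[(T2)] Choose $u_1,\dots,u_n$ so that $A_1,\dots,A_k,u_1,\dots,u_n$ is a basis of $H$, and replace each $w_i$ by $u_i(w_1,\dots,w_n,A_1,\dots,A_k)$.
\end{enumerate}
\end{definition}

The moves (T2) are generated by the Nielsen transformations that leave the coefficients fixed (see \cite{Wade}), though we will not need this. A subgroup $K\leq H$ is \emph{root-closed} if $g\in H$ and $g^m\in K$ with $m\geq1$ imply $g\in K$.

\begin{theorem}\label{thm:systems}
For a system $\bw$, the following are equivalent.
\begin{enumerate}
\item $\bw$ is tame.
\item The equations \eqref{eq:system} are solvable by radicals.
\item They have at least one solution for all $A_j,B_i$ in every uniquely divisible group.
\item They have at most one solution for all $A_j,B_i$ in every uniquely divisible group.
\item No proper root-closed subgroup of $H$ contains all the $A_j$ and $w_i$.
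\end{enumerate}
\end{theorem}

For one unknown the answer reads as follows.

\begin{corollary}\label{cor:one}
Let $w$ be an element of the free group on $X,A_1,\dots,A_k$. The equation $w=B$ is solvable by radicals if and only if $w$ can be reached from $X$ by steps $w\mapsto gw^mh$, where $g,h\in\langle A_1,\dots,A_k\rangle$ and $m$ is a nonzero integer.
\end{corollary}

Rational exponents on individual letters reduce to this setting, by replacing each letter with a suitable power. Nested radicals do not: Proposition~\ref{prop:wild} gives an equation of that kind which is solvable by radicals but cannot be built from the analogous steps.

Theorem~\ref{thm:main} makes no use of $(*)$. Still, \cite[Conjecture 1.5]{HLR} predicts that $(*)$ holds for every word that is not totally decomposable, and \cite[Question 1.9]{HLR} asks for an absolutely irreducible factor that would explain it. Define the \emph{core} of a word by deleting its initial and final powers of $A$.

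\begin{theorem}\label{thm:modp}
If the core of $w$ is not a palindrome, then $P_w(x^2,y^2)$ has a factor in $\Z[x,y]$ that is irreducible over $\C$, and $w$ satisfies $(*)$.
\end{theorem}

We do not settle these two problems about $P_w$ for palindromes. Theorems~\ref{thm:main} and~\ref{thm:systems} have no such exception.

Section~\ref{sec:background} reviews earlier work. Section~\ref{sec:poly} characterizes total decomposability by the complex factors of $P_w$, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:roots} collects facts about adjoining roots to groups, which are applied in Section~\ref{sec:systems} to prove Theorem~\ref{thm:systems}; these two sections are independent of the preceding two. Theorem~\ref{thm:modp} is proved in Section~\ref{sec:modp}, and nested radicals are the topic of Section~\ref{sec:nested}.

\section{Background and earlier work}\label{sec:background}

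The problem originates in matrix analysis, where Armstrong and Hillar \cite[\S5]{AH} solved a class of word equations in positive definite matrices by radicals. In \cite{HLR} the classification was verified for words of length at most $10$ and for several infinite families. We are not aware of later progress on it. Klyachko, Mikheenko and Olshanskii \cite{KMO} have recently studied a complementary question, namely which groups contain solutions of all equations with exponent sum $\pm1$.

From \cite{HLR} we take the word polynomial and its appearance in products of affine maps. A lemma there, contributed by a referee, characterizes totally decomposable words by a factorization of $P_w$ into geometric sums \cite[Lemma 5.2]{HLR}. Proposition~\ref{prop:binomial} below needs only a factorization into complex binomials. It rests on the structure of tilings of an interval, which goes back to Krasner and Ranulac \cite{KR} and de Bruijn \cite{dB}. Working over $\C$ in place of $\mathbb F_p$ then removes the need for $(*)$.

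The construction of uniquely divisible groups by repeatedly adjoining roots is due to Baumslag \cite{B60}. Kharlampovich and Myasnikov \cite{KM} used it to show that solvability of equations in a free uniquely divisible group is decidable. Jaikin-Zapirain \cite{JZ} proved that these groups are residually torsion-free nilpotent; we will need only Magnus's embedding of ordinary free groups. Lemma~\ref{lem:step} is a version with coefficients of theorems of Shenitzer \cite{Sh} and of Baumslag and Steinberg \cite{BS,B65}. General results of this type were obtained by Louder \cite{Lo}, and our argument adapts the folding proof of Shenitzer's theorem described in his introduction.

The proof of Theorem~\ref{thm:modp} carries Ljunggren's trick \cite{Lj}, in the form used by Filaseta \cite{Fi} for polynomials with coefficients $0$ and $1$, over to cyclotomic fields.

\section{The word polynomial}\label{sec:poly}

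For finite subsets of an abelian group, we write $S=S_1\oplus\cdots\oplus S_r$ if $S=S_1+\cdots+S_r$ and each element of $S$ has just one representation as such a sum. The following lemma is classical \cite{KR,dB}; we include the proof.

\begin{lemma}\label{lem:tiling}
Suppose $\{0,\dots,n-1\}=T\oplus U$, where $T,U$ consist of nonnegative integers and $1\in T$. Let $d$ be the least positive integer not in $T$. Then $U\subset d\Z$, and $T$ is a union of blocks $I_q=\{qd,\dots,qd+d-1\}$.
\end{lemma}

\begin{proof}
We have $T\cap U=\{0\}$. The case $d=n$ is trivial. If $d<n$, the representation of $d$ shows that $d\in U$. We prove by induction on $q$ that $I_q\cap U\subset\{qd\}$ and that $I_q\cap T$ is $I_q$ or empty. This is clear if $q=0$ or $qd\geq n$, so let $0<qd<n$.

Let $T^-$ and $U^-$ be the sets of elements of $T$ and $U$ below $qd$. By induction, $T^-+U^-$ is a union of blocks. If $I_q$ is one of them, uniqueness of representations shows that $I_q$ misses $T$ and $U$. Otherwise, every element of $I_q$ below $n$ lies in $T$ or in $I_0+(U\cap I_q)$. In particular $qd$ lies in $U$ or in $T$.

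If $qd\in U$, then $I_q=I_0+qd$, and by uniqueness $I_q$ contains no element of $T$ and no further element of $U$. If $qd\in T$, then $qd+d\in T+U$, so all elements of $I_q$ are below $n$. An element $qd+i\in U$ with $0<i<d$ would give a second representation $(d-i)+(qd+i)$ of $qd+d$. Hence $I_q$ misses $U$ and lies in $T$.
\end{proof}

Call a polynomial a \emph{binomial} if it has the form $1-cx^ay^b$, with $c\in\C^*$ and $(a,b)\neq(0,0)$. If $w$ begins with $X$, then $P_w(0,0)=1$, and we normalize all factors of $P_w$ to have constant term $1$.

\begin{proposition}\label{prop:binomial}
Let $w$ be a word that begins and ends with $X$. If every irreducible factor of $P_w$ over $\C$ is a binomial, then $w$ is totally decomposable.
\end{proposition}

\begin{proof}
Let $S_w=\{(j,s_j):0\leq j<n\}$ be the set of exponents of $P_w$. We first show that
\begin{equation}\label{eq:lines}
S_w=S_1\oplus\cdots\oplus S_r,\quad\text{where each $S_i$ contains $0$ and lies on a line.}
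\end{equation}
For a line $\ell$ through the origin, let $Q_\ell$ be the product of those factors $1-cx^ay^b$ of $P_w$ with $(a,b)\in\ell$. Choose a linear functional with kernel $\ell$. For a nonzero polynomial $F$, let $\operatorname{in}(F)$ be the sum of the terms of $F$ whose exponents minimize this functional. The operation $\operatorname{in}$ is multiplicative. It fixes $Q_\ell$ and takes each remaining factor of $P_w$ to a single term. Therefore
\[ \operatorname{in}(P_w)=\gamma\,x^ey^fQ_\ell \]
for some $\gamma\in\C^*$ and $e,f\geq0$. Every nonzero coefficient on the left is $1$, and $Q_\ell(0,0)=1$. So $\gamma=1$, and all coefficients of $Q_\ell$ are $0$ or $1$. Now $P_w=\prod_\ell Q_\ell$ gives \eqref{eq:lines}.

We show by induction on $n$ that \eqref{eq:lines} implies total decomposability. If $n=1$, then $w=X$. Let $n\geq2$. Each $S_i$ is contained in $S_w$, and the first coordinate is injective on $S_w$. Projecting to it gives
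\[ \{0,\dots,n-1\}=T_1\oplus\cdots\oplus T_r, \]
and we may assume $1\in T_1$. Then $S_1$ lies on the line through $0$ and $(1,a_1)$. Apply Lemma~\ref{lem:tiling} with $T=T_1$ and $U=T_2\oplus\cdots\oplus T_r$. It gives $d\geq2$ and a decomposition $S_1=I\oplus S_1'$, where
\[ I=\{(i,ia_1):0\leq i<d\}, \]
such that all first coordinates in $S'=S_1'\oplus S_2\oplus\cdots\oplus S_r$ are multiples of $d$.

Since $S_w=I\oplus S'$, we see that $d$ divides $n$ and that $S'$ consists of the points $(dq,s_{dq})$ with $0\leq q<n/d$. Moreover $a_j=a_1$ whenever $d\nmid j$. Thus $w$ is obtained by substituting $(XA^{a_1})^{d-1}X$ for $X$ in
\[ u=XA^{a_d}XA^{a_{2d}}\cdots A^{a_{n-d}}X. \]
The invertible linear map $(j,s)\mapsto\bigl(j/d,\ s-j(d-1)a_1/d\bigr)$ takes $S'$ onto $S_u$. So $S_u$ has a decomposition \eqref{eq:lines}. By induction $u$ is totally decomposable, and hence so is $w$.
\end{proof}

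\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We construct a uniquely divisible subgroup of $\C^*$ whose square meets every curve that we need.

\begin{lemma}\label{lem:Lambda}
There is a uniquely divisible subgroup $\Lambda\leq\C^*$ such that, for every word $w$ that is not totally decomposable, $P_w$ has a zero in $\Lambda\times\Lambda$.
\end{lemma}

\begin{proof}
Passing to the core only divides $P_w$ by a power of $y$, and a word with totally decomposable core is totally decomposable. So it suffices to treat words that begin and end with $X$. List the ones that are not totally decomposable as $w_1,w_2,\dots$. By Proposition~\ref{prop:binomial}, each $P_{w_j}$ has an irreducible factor $f_j$, with $f_j(0,0)=1$, that is not a binomial.

The curve $f_j=0$ has uncountably many points in $(\C^*)^2$. We claim that only finitely many of them satisfy any given equation $x^ay^b=c$, where $(a,b)\in\Z^2\setminus\{0\}$ and $c\in\C^*$. If not, then $f_j$ divides $x^ay^b-c$ in $\C[x^{\pm1},y^{\pm1}]$, by B\'ezout's theorem. The irreducible factors of $x^ay^b-c$ have the form $x^{a'}y^{b'}-c'$ with $a',b'$ coprime. So $f_j$ would have exactly two terms and would be a binomial. This proves the claim.

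Hence we can choose zeros $(x_j,y_j)\in(\C^*)^2$ of $f_j$, one after another, so that no $x_j^ay_j^b$ with $(a,b)\neq(0,0)$ lies in the group generated by $x_1,y_1,\dots,x_{j-1},y_{j-1}$. Indeed, only countably many points are excluded at each stage. The numbers $x_1,y_1,x_2,y_2,\dots$ are then multiplicatively independent.

Choose a logarithm of each, and let $V\subset\C$ be the $\Q$-span of these logarithms. Suppose $v\in V$ and $e^v=1$. Clearing denominators in $v$ gives a multiplicative relation among the $x_j$ and $y_j$, which must be trivial, so $v=0$. Thus $\Lambda=\exp(V)$ is isomorphic to the $\Q$-vector space $V$, and it contains all the $x_j$ and $y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the group of matrices
\[ M(x,z)=\begin{bmatrix}x&z\\0&1\end{bmatrix},\qquad x\in\Lambda,\ z\in\C. \]
It is metabelian. For $m\geq1$ we have
\[ M(x,z)^m=M\bigl(x^m,(1+x+\cdots+x^{m-1})z\bigr). \]
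The factor $1+x+\cdots+x^{m-1}$ is nonzero because $\Lambda$ is torsion-free. Since $\Lambda$ is uniquely divisible, so is $G$.

Suppose that $w$ is not totally decomposable and has $n$ letters $X$ and $m$ letters $A$. Multiplying out gives
\[ w\bigl(M(x,z),M(y,0)\bigr)=M\bigl(x^ny^m,P_w(x,y)z\bigr), \]
as in \cite[Lemma 5.3]{HLR}. Let $(\xi,\eta)\in\Lambda\times\Lambda$ be a zero of $P_w$, and put
\[ A=M(\eta,0),\qquad B=M(\xi^n\eta^m,1),\qquad B'=M(\xi^n\eta^m,0). \]
If $X=M(x,z)$ solves either equation, then $x^n=\xi^n$, so $x=\xi$. But $w(M(\xi,z),A)=B'$ for every $z\in\C$. Hence $B$ is never attained, and $B'$ is attained infinitely often.
\end{proof}

\section{Root extensions}\label{sec:roots}

The first three lemmas of this section are standard in substance (compare \cite{B60,KM}). For groups acting on trees we refer to \cite{Se}. A subgroup $E\leq G$ is \emph{malnormal} if $hEh^{-1}\cap E=1$ for all $h\in G\setminus E$. Let $\mathcal C$ be the class of countable groups in which the centralizer $Z(g)$ of every element $g\neq1$ is infinite cyclic. Free groups of finite rank belong to $\mathcal C$.

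\begin{lemma}\label{lem:C}
A group in $\mathcal C$ is torsion-free, each element has at most one $m$-th root, and $Z(g)$ is malnormal for every $g\neq1$.
\end{lemma}

\begin{proof}
The first two claims hold because $g$ and all its roots lie in $Z(g)$. Put $E=Z(g)$. For $1\neq u\in E$, the abelian group $Z(u)$ contains $E$ and commutes with $g$, so $Z(u)=E$. Hence $hEh^{-1}\cap E\neq1$ implies that $h$ normalizes $E\cong\Z$. Then $h^2\in E$, and either $h=1$ or $h\in Z(h^2)=E$.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $G=G_1*_EG_2$, where $G_1,G_2\in\mathcal C$ and $E$ is malnormal in $G_1$. Then $G\in\mathcal C$. Moreover, if $g\in G_1$ is not conjugate in $G_1$ to an element of $E$, then every $h\in G$ with $hgh^{-1}\in G_1$ lies in $G_1$.
\end{lemma}

\begin{proof}
Consider the Bass--Serre tree. By malnormality, an element $g\neq1$ cannot fix two edges at a vertex of type $G_1$. So its fixed subtree, if nonempty, is a single vertex of type $G_1$ or contains exactly one vertex of type $G_2$. In both cases $Z(g)$ fixes a vertex. It is therefore the centralizer of $g$ in a conjugate of $G_1$ or $G_2$, and is infinite cyclic. If $g$ fixes no vertex, then $Z(g)$ acts by translations on the axis of $g$. This action is faithful, so again $Z(g)$ is infinite cyclic.

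An element $g$ as in the last assertion fixes only the vertex $G_1$. If $hgh^{-1}\in G_1$, then $g$ also fixes $h^{-1}G_1$, so $h\in G_1$.
\end{proof}

A \emph{root extension} of $G\in\mathcal C$ is an amalgam $G*_{u=v^m}\langle v\rangle$, where $u$ generates the centralizer of a nontrivial element, $\langle v\rangle$ is infinite cyclic and $m\geq1$. By the two lemmas it lies in $\mathcal C$. Any homomorphism from $G$ to a uniquely divisible group extends to it, by sending $v$ to the $m$-th root of the image of $u$.

\begin{lemma}\label{lem:completion}
Every $\Gamma_0\in\mathcal C$ is the first term of a chain of root extensions $\Gamma_0\leq\Gamma_1\leq\cdots$ whose union $\Gamma$ is uniquely divisible. Every homomorphism from $\Gamma_0$ to a uniquely divisible group extends to $\Gamma$.
\end{lemma}

\begin{proof}
One root extension supplies an $m$-th root of any given element. All the groups are countable, so a diagonal enumeration lets us treat every pair $(g,m)$ at some stage. Roots are unique in each $\Gamma_i$, hence in $\Gamma$. Homomorphisms extend one step at a time.
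\end{proof}

For a group $L$, write $H_1(L)=L^{\mathrm{ab}}\otimes\Q$. If $L$ is free, the dimension of this space is the rank of $L$.

\begin{lemma}\label{lem:tree}
Let a free group $L$ act on a tree without inversions, with edge stabilizers trivial or cyclic. Let $L_0$ be the stabilizer of a vertex, and suppose that $H_1(L_0)\to H_1(L)$ is surjective. Then this map is an isomorphism, and $L$ is generated by elements that have a positive power in $L_0$.
\end{lemma}

\begin{proof}
By hypothesis, no nonzero homomorphism $L\to\Q$ vanishes on $L_0$. Write $L$ as the fundamental group of the quotient graph of groups. It maps onto the fundamental group of the underlying graph, killing $L_0$, so that graph is a tree.

For each edge $e$ at the vertex carrying $L_0$, let $E_e$ be the edge group, and let $M_e$ be the fundamental group of the branch beyond $e$. Then $L$ is obtained by amalgamating each $M_e$ to $L_0$ along $E_e$. A homomorphism $M_e\to\Q$ that vanishes on $E_e$ extends to $L$ by zero on the other factors, so it must be zero. Since $M_e$ is free, either $M_e$ is trivial, or it is infinite cyclic and $E_e$ has finite index in it. This proves the second assertion. It also shows that every homomorphism $L_0\to\Q$ extends to $L$, which proves the first.
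\end{proof}

\section{Proof of Theorem \ref{thm:systems}}\label{sec:systems}

We use two classical theorems about free groups.
\begin{enumerate}
\item[(F1)] Let $z$ be an element of a free group $K$ of rank $r$ that is neither a proper power nor a member of a basis, and let $m\geq2$. Then every free quotient of $K*_{z=t^m}\langle t\rangle$ has rank less than $r$ \cite{BS,B65}.
\item[(F2)] Let $p$ be a prime. Two elements of a free group that are conjugate in each of its finite $p$-group quotients are conjugate \cite[Proposition I.4.8]{LS}.
\end{enumerate}

Put $r=k+n$, and define subgroups of $H$ by
\[ C=\langle A_1,\dots,A_k\rangle,\qquad K_0=\langle C,w_1,\dots,w_n\rangle. \]
Call $\bw$ \emph{nonsingular} if the $n\times n$ matrix of exponent sums of the $X_j$ in the $w_i$ has nonzero determinant. Each of conditions (3), (4) and (5) implies this. For (3) and (4), solve the equations in the additive group $\Q$. For (5), note that if $\bw$ is singular, then $K_0$ lies in the kernel of a nonzero homomorphism $H\to\Z$, and this kernel is root-closed.

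In the next two lemmas we assume that $\bw$ is nonsingular. Then $K_0$ is free on the $A_j$ and $w_i$, and $H_1(K_0)\to H_1(H)$ is an isomorphism. So every subgroup between $K_0$ and $H$ has rank at least $r$. Call such a subgroup \emph{admissible} if its rank is exactly $r$.

\begin{lemma}\label{lem:step}
Let $K$ be admissible and not root-closed. Then there is an admissible subgroup $K'$ with a basis $A_1,\dots,A_k,s,u_2,\dots,u_n$ such that $A_1,\dots,A_k,s^m,u_2,\dots,u_n$ is a basis of $K$ for some $m\geq2$.
\end{lemma}

\begin{proof}
There is a maximal cyclic subgroup $\langle t\rangle$ of $H$ with $K\cap\langle t\rangle=\langle z\rangle$, where $z=t^m$ and $m\geq2$. The element $z$ is not a proper power in $K$. Put $K'=\langle K,t\rangle$. The map $H_1(K)\to H_1(K')$ is onto, so $K'$ is admissible. By (F1), $z$ belongs to a basis of $K$. Thus $K*_{z=t^m}\langle t\rangle$ is free of rank $r$, and its surjection onto $K'$ is an isomorphism. The remaining task is to find a basis of $K$ that contains both a conjugate of $z$ and the $A_j$.

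By the Kurosh subgroup theorem, $C$ is a free factor of $K'$. Choose a basis $A_1,\dots,A_k,Y_1,\dots,Y_n$ of $K'$, and consider its Cayley tree. Let $\mathcal S$ be the smallest subtree containing the vertices that lie in $K$. The quotient $\Sigma=K\backslash\mathcal S$ is a finite graph with fundamental group $K$, and it has loops labeled $A_1,\dots,A_k$ at its base vertex. Let $\mathcal L$ be the axis of $t$. It is also the axis of $z$, so $\mathcal L\subset\mathcal S$. There is a homomorphism $K'\to\Z/m\Z$ killing $K$ but not $t$, so $t$ is not conjugate into $C$. Hence $\mathcal L$ contains an edge $e$ labeled by some $Y_j$.

The Bass--Serre tree of the amalgam has vertices $gK$ and $g\langle t\rangle$, for $g\in K'$. Let $\mathcal T$ be its subgraph induced on the vertices
\[ gK\ \text{ with }e\subset g\mathcal S,\qquad g\langle t\rangle\ \text{ with }e\subset g\mathcal L. \]
This forest is finite, because $K'$ acts freely on the edges of its Cayley tree and the graphs $K\backslash\mathcal S$ and $\langle t\rangle\backslash\mathcal L$ are finite. It contains the vertex $\langle t\rangle$. If it contains $g\langle t\rangle$, then it contains all $m$ neighbors $gt^iK$, since $g\mathcal L=gt^i\mathcal L\subset gt^i\mathcal S$. As $m\geq2$, it follows that $\mathcal T$ has a vertex of valence one, of the form $gK$.

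In other words, the edge $g^{-1}e$ of $\mathcal S$ lies in $c\mathcal L$ for exactly one coset $c\langle z\rangle$ with $c\in K$. Let $\epsilon$ be its image in $\Sigma$. Then the circuit $\langle z\rangle\backslash\mathcal L\to\Sigma$, which represents the conjugacy class of $z$, crosses $\epsilon$ exactly once. So $\Sigma-\epsilon$ is connected, and
\[ K=\pi_1(\Sigma-\epsilon)*\langle bzb^{-1}\rangle \]
for some $b\in K$. The edge $\epsilon$ is labeled $Y_j$, so the loops $A_1,\dots,A_k$ lie in $\Sigma-\epsilon$. Extend them by $u_2,\dots,u_n$ to a basis of $\pi_1(\Sigma-\epsilon)$, and put $s=btb^{-1}$. The $r$ elements $A_1,\dots,A_k,s,u_2,\dots,u_n$ generate $K'$, so they form a basis of it.
\end{proof}

The image of an admissible subgroup in $H^{\mathrm{ab}}$ has finite index, and passing from $K$ to $K'$ divides this index by $m$. Repeating Lemma~\ref{lem:step} therefore produces a finite chain
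\begin{equation}\label{eq:chain}
K_0<K_1<\cdots<K_N=\overline K
\end{equation}
ending in a root-closed admissible subgroup. Each step adjoins a root, so $\overline K$ is the smallest root-closed subgroup containing $K_0$. Condition (5) says that $\overline K=H$.

\begin{lemma}\label{lem:malnormal}
The subgroup $\overline K$ is malnormal in $H$.
\end{lemma}

\begin{proof}
Choose a prime $p$ that does not divide the index of the image of $\overline K$ in $H^{\mathrm{ab}}$. The inclusion $\overline K\to H$ is surjective on abelianizations modulo $p$, and hence on pro-$p$ completions. Both completions are free pro-$p$ groups of rank $r$, so this surjection is an isomorphism.

Suppose that $g\in H$ and $u\neq1$, and that $u$ and $gug^{-1}$ both lie in $\overline K$. They are conjugate in the pro-$p$ completion of $\overline K$. By (F2), $gug^{-1}=cuc^{-1}$ for some $c\in\overline K$. Then $c^{-1}g$ commutes with $u$, so it has a positive power in $\langle u\rangle$. As $\overline K$ is root-closed, $c^{-1}g\in\overline K$, and so $g\in\overline K$.
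\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
Conditions (2) and (3) are equivalent by the universal property of the free uniquely divisible group.

\smallskip
$(1)\Rightarrow(3)$ and $(4)$. Fix values of the $A_j$ in a uniquely divisible group $G$, so that a system defines a map $G^n\to G^n$. The initial system defines the identity. Each move composes the map with a bijection: for (T1) by unique divisibility, and for (T2) because the move comes from an automorphism of $H$ fixing $C$.

\smallskip
$(5)\Rightarrow(1)$. Call $(v_1,\dots,v_n)$ a \emph{relative basis} of $K$ if $A_1,\dots,A_k,v_1,\dots,v_n$ is a basis of $K$. Any two relative bases of the same subgroup differ by a move (T2). In \eqref{eq:chain}, a move (T1) takes some relative basis of $K_{i+1}$ to one of $K_i$. Since $(X_1,\dots,X_n)$ is a relative basis of $K_N=H$ and $\bw$ is a relative basis of $K_0$, the system $\bw$ is tame.

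\smallskip
$(4)\Rightarrow(5)$. By Lemmas~\ref{lem:malnormal} and~\ref{lem:amalgam}, the double $H*_{\overline K}H$ lies in $\mathcal C$. By Lemma~\ref{lem:completion}, it embeds in a uniquely divisible group. The two resulting embeddings of $H$ agree exactly on $\overline K$, which contains the $A_j$ and $w_i$. So the two images of $(X_1,\dots,X_n)$ solve the same instance of \eqref{eq:system}. By (4) they are equal, and hence $\overline K=H$.

\smallskip
$(3)\Rightarrow(5)$. Apply Lemma~\ref{lem:completion} with $\Gamma_0=K_0$. Solve \eqref{eq:system} in $\Gamma$, with coefficients $A_j\in\Gamma_0$ and right sides $B_i=w_i\in\Gamma_0$. A solution is the same thing as a homomorphism $\psi\colon H\to\Gamma$ that is the identity on $K_0$.

We claim that $\psi$ is injective. Let $D$ be the group of power series with constant term $1$ in noncommuting variables $z_1,\dots,z_r$ over $\Q$. It is uniquely divisible, by the binomial series. Let $\mu\colon H\to D$ be the Magnus embedding, which sends the $i$-th generator to $1+z_i$. Extend $\mu|_{K_0}$ to a homomorphism $\theta\colon\Gamma\to D$. The linear terms of $\theta\psi$ and $\mu$ are homomorphisms $H\to\Q^r$ that agree on $K_0$. By nonsingularity they agree on $H$. Thus $\theta\psi$ sends the $i$-th generator to $1+z_i+\rho_i$, where $\rho_i$ has order at least two. So $\theta\psi=\alpha\mu$, where $\alpha$ is the automorphism $z_i\mapsto z_i+\rho_i$ of the power series algebra. This proves the claim.

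Identify $H$ with $\psi(H)$, and put $L_i=H\cap\Gamma_i$. Then $L_0=K_0$, and $L_i=H$ for large $i$ because $H$ is finitely generated. Suppose that $L_{i+1}$ has rank $r$. The map $H_1(K_0)\to H_1(L_{i+1})$ is injective, since its composite with the map to $H_1(H)$ is. It is therefore surjective, and so is $H_1(L_i)\to H_1(L_{i+1})$. Let $L_{i+1}$ act on the Bass--Serre tree of the root extension $\Gamma_i\leq\Gamma_{i+1}$. The edge stabilizers are trivial or cyclic, and $L_i$ is a vertex stabilizer. By Lemma~\ref{lem:tree}, $L_i$ has rank $r$, and $L_{i+1}$ is generated by roots of elements of $L_i$.

By descending induction these conclusions hold for every $i$. A root-closed subgroup of $H$ that contains $K_0$ therefore contains every $L_i$, and equals $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
It suffices to show that if $C$ and $u$ generate $C*\langle X\rangle$, then $u=gX^{\pm1}h$ with $g,h\in C$. After multiplying by elements of $C$, we may assume that the reduced form of $u$ begins and ends with $X^{\pm1}$. The same then holds for every nonzero power of $u$, and each such power is at least as long as $u$. So no cancellation occurs between the factors of an alternating product of such powers and nontrivial elements of $C$. As $X$ is such a product, $u$ has length one.
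\end{proof}

\begin{remark}
In contrast with Theorem~\ref{thm:main}, tameness cannot be tested in a group $G$ that satisfies a nontrivial law, such as a solvable group. Take $k=n=1$. The laws of $G$ in $X$ and $A$ form a nontrivial normal subgroup of $H$, so some law $c\neq1$ lies in the second derived subgroup $H''$. Then $w=Xc$ induces the identity map on $G$. If $w$ were tame, exponent sums would force $w=A^iXA^{-i}$. But $X^{-1}A^iXA^{-i}$ lies in $H''$ only for $i=0$.
\end{remark}

\section{The word polynomial modulo primes}\label{sec:modp}

For $f\in\C[x^{\pm1},y^{\pm1}]$, put $f^*(x,y)=\bar f(x^{-1},y^{-1})$, where the bar conjugates coefficients. On the torus $|x|=|y|=1$ we have $|f^*|=|f|$. Write $f\sim g$ if $f/g$ is a nonzero scalar multiple of a monomial.

\begin{lemma}\label{lem:rational}
Let $w$ be a word that begins and ends with $X$, and let $R=P_w(x^2,y^2)$. Let $f$ be an irreducible factor of $R$ over $\C$ with $f(0,0)=1$. If $f\not\sim f^*$, then $f\in\Z[x,y]$.
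\end{lemma}

\begin{proof}
Let $n$ be the number of letters $X$ in $w$, and put $F=\Q(e^{\pi i/n})$. Write $R=f_1\cdots f_l$, with each $f_j$ irreducible over $\C$ and $f_j(0,0)=1$. These factors have algebraic coefficients. We first show that the coefficients are integers of $F$.

As a polynomial in $x$, $R$ has constant coefficient $1$, and its leading coefficient is a power of $y$. So each $f_j$ has positive degree in $x$, and this degree does not drop at $y=1$. The product of the $f_j(x,1)$ is $(x^{2n}-1)/(x^2-1)$, which has simple roots, all in $F$. Hence the $f_j(x,1)$ are distinct and lie in $F[x]$. An automorphism of $\overline\Q$ over $F$ permutes the $f_j$ and fixes each $f_j(x,1)$, so it fixes each $f_j$. Thus $f_j\in F[x,y]$. At every finite place of $F$, the Gauss norms of the $f_j$ are at least $1$ and have product $1$. So their coefficients are integral.

Now put $Q=f^*R/f$, and let $q_1,\dots,q_t$ be its nonzero coefficients, which are integers of $F$. Every $\sigma\in\operatorname{Gal}(F/\Q)$ commutes with complex conjugation, so $Q^\sigma=(f^\sigma)^*R/f^\sigma$. Thus $|Q^\sigma|=|R|$ on the torus, and Parseval's identity gives
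\[ \sum_{j=1}^t|q_j^\sigma|^2=n. \]
Each $q_j$ has norm of absolute value at least $1$. By the inequality of arithmetic and geometric means, the average of $|q_j^\sigma|^2$ over $\sigma$ is at least $1$. Hence $t\leq n$. On the other hand $|Q(1,1)|=R(1,1)=n$, so
\[ n^2=\Bigl|\sum_jq_j\Bigr|^2\leq t\sum_j|q_j|^2\leq n^2. \]
Equality holds in the Cauchy--Schwarz inequality, and so the $q_j$ are all equal.

It follows that every $Q^\sigma$ is a scalar multiple of $Q$, and therefore $f\,(f^\sigma)^*\sim f^*f^\sigma$. Since $f\not\sim f^*$, unique factorization gives $f\sim f^\sigma$. Both polynomials have constant term $1$, so $f=f^\sigma$. The coefficients of $f$ are thus rational algebraic integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modp}]
We may replace $w$ by its core. Suppose every irreducible factor of $R=P_w(x^2,y^2)$ satisfies $f\sim f^*$. Then $R\sim R^*$, so the set of exponents of $R$ is centrally symmetric. This means $s_j+s_{n-1-j}=s_{n-1}$ for $0\leq j<n$. Taking differences gives $a_j=a_{n-j}$, so $w$ is a palindrome, contrary to hypothesis.

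Hence some irreducible factor has $f\not\sim f^*$, and it lies in $\Z[x,y]$ by Lemma~\ref{lem:rational}. By \cite[Proposition 1.6]{HLR}, a polynomial in $\Z[x,y]$ with nonzero constant term and an absolutely irreducible factor in $\Z[x,y]$ has a zero in $\mathbb F_p^*\times\mathbb F_p^*$ for all but finitely many $p$. This gives $(*)$.
\end{proof}

\section{Equations with nested radicals}\label{sec:nested}

One might expect Corollary~\ref{cor:one} to remain true, with rational exponents in its steps, when the left side of the equation is itself a radical expression. It does not. The example comes from the boundary word $XYX^{-1}Y$ of a Klein bottle with one hole, which is unchanged when $X$ is multiplied on the right by any rational power of $Y$.

\begin{proposition}\label{prop:wild}
Let $W(X,A)=X\bigl(X(X^{-2}A)^{1/2}\bigr)^{1/2}$. In every uniquely divisible group, $W(X,A)=B$ has the unique solution
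\[ X=B\bigl(B(B^{-2}A)^{1/2}\bigr)^{-1/2}. \]
However, in the free uniquely divisible group on $X$ and $A$, the element $W$ cannot be reached from $X$ by steps $U\mapsto A^aU^qA^b$ with $a,b,q\in\Q$ and $q\neq0$.
\end{proposition}

\begin{proof}
Since $XYX^{-1}Y=X^2(X^{-1}Y)^2$, we have
\begin{equation}\label{eq:klein}
Y=X(X^{-2}A)^{1/2}\iff XYX^{-1}Y=A.
\end{equation}
So $W(X,A)=B$ holds if and only if some $Y$ satisfies $XYX^{-1}Y=A$ and $X=BY^{-1/2}$. Given the second equation, the first is equivalent to $BYB^{-1}Y=A$, and by \eqref{eq:klein} to $Y=B(B^{-2}A)^{1/2}$. This proves the first claim.

Suppose that $W$ can be reached by such steps. Let $\Gamma_0$ be the free group on $X,Y$, and put $A=XYX^{-1}Y$. Carry out the steps in a finite chain of root extensions $\Gamma_0\leq\cdots\leq\Gamma_N$, adjoining roots as they are needed. At each stage the amalgamated subgroup $\langle u\rangle$ is either $Z(A)$ or $Z(U)$ for an intermediate expression $U$. The homomorphism $\chi\colon\Gamma_0\to\Q$ with $\chi(X)=1$ and $\chi(Y)=0$ extends along the chain. Since $\chi(A)=0$, every intermediate expression has $\chi(U)\neq0$.

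We claim that, in each $\Gamma_i$, we have $Z(Y)=\langle Y\rangle$ and no nontrivial power of $Y$ is conjugate to a power of $A$. This is clear in $\Gamma_0$. Assume it in $\Gamma_i$. Then no nontrivial power of $Y$ is conjugate into the subgroup $\langle u\rangle$ amalgamated next: for $Z(A)$ this follows from the assumption, and for $Z(U)$ from the values of $\chi$. The last assertion of Lemma~\ref{lem:amalgam} now gives the claim in $\Gamma_{i+1}$.

Embed $\Gamma_N$ in a uniquely divisible group. There $W(X,A)=XY^{1/2}$, by \eqref{eq:klein}, and this element lies in $\Gamma_N$ by construction. Hence $Y^{1/2}\in\Gamma_N$, which contradicts $Z(Y)=\langle Y\rangle$.
\end{proof}

We leave open the classification of equations with nested radicals that are solvable by radicals.

\begin{thebibliography}{99}

\bibitem{AH} S.~N. Armstrong and C.~J. Hillar, Solvability of symmetric word equations in positive definite letters, \emph{J. London Math. Soc.} 76 (2007), 777--796.

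\bibitem{B60} G.~Baumslag, Some aspects of groups with unique roots, \emph{Acta Math.} 104 (1960), 217--303.

\bibitem{B65} G.~Baumslag, Residual nilpotence and relations in free groups, \emph{J. Algebra} 2 (1965), 271--282.

\bibitem{BS} G.~Baumslag and A.~Steinberg, Residual nilpotence and relations in free groups, \emph{Bull. Amer. Math. Soc.} 70 (1964), 283--284.

\bibitem{dB} N.~G. de Bruijn, On number systems, \emph{Nieuw Arch. Wisk.} (3) 4 (1956), 15--17.

\bibitem{Fi} M.~Filaseta, On the factorization of polynomials with small Euclidean norm, in \emph{Number Theory in Progress}, Vol.~1, de Gruyter, 1999, 143--163.

\bibitem{HLR} C.~J. Hillar, L.~Levine and D.~Rhea, Equations solvable by radicals in a uniquely divisible group, \emph{Bull. London Math. Soc.} 45 (2013), 61--79; arXiv:1004.5239.

\bibitem{JZ} A.~Jaikin-Zapirain, Free $\Q$-groups are residually torsion-free nilpotent, arXiv:2212.00402.

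\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, Equations in a free $\Q$-group, \emph{Trans. Amer. Math. Soc.} 350 (1998), 947--974.

\bibitem{KMO} A.~A. Klyachko, M.~A. Mikheenko and A.~Yu. Olshanskii, Solvability of unimodular equations in groups and Lie algebras, arXiv:2608.28045.

\bibitem{KR} M.~Krasner and B.~Ranulac, Sur une propri\'et\'e des polyn\^omes de la division du cercle, \emph{C. R. Acad. Sci. Paris} 204 (1937), 397--399.

\bibitem{Lj} W.~Ljunggren, On the irreducibility of certain trinomials and quadrinomials, \emph{Math. Scand.} 8 (1960), 65--70.

\bibitem{Lo} L.~Louder, Krull dimension for limit groups III: Scott complexity and adjoining roots to finitely generated groups, arXiv:math/0612222.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh} A.~Shenitzer, Decomposition of a group with a single defining relation into a free product, \emph{Proc. Amer. Math. Soc.} 6 (1955), 273--279.

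\bibitem{Wade} R.~D. Wade, Folding free-group automorphisms, \emph{Q. J. Math.} 65 (2014), 291--304.

\end{thebibliography}

\end{document}
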